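\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\underline{\mathbb{A}}}
\newcommand{\Z}{\underline{\mathbb{Z}}}
\newcommand{\M}{\underline{M}}
\newcommand{\R}{\underline{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{On the cellular chains of representation spheres for cyclic $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
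We give a direct proof of the theorem of Sikora and Yan that describes the cellular chains and cochains of a representation sphere of a cyclic $p$-group with coefficients in any Mackey functor. The proof multiplies three identities in a plane by a fundamental cycle. It is integral, it treats all primes and both orientation types together, and it uses no induction on the group. As applications, we recover the generalized gold relation, the two induction theorems, the positive cones of $H\Z$ and $H\A$, and the groups in the negative cone of $H\Z$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a cyclic $p$-group with generator $\gamma$, and let $\M$ be a Mackey functor. The Bredon homology and cohomology of the representation spheres $S^V$ make up the positive and negative cones of the $RO(G)$-graded homotopy of $H\M$. For $\M=\Z$ these groups feed the slice spectral sequences of Hill--Hopkins--Ravenel \cite{HHRa}. For general $\M$ they were studied by Sikora and Yan \cite{SY}, whose computations rest on the following result.

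\begin{theorem*}[{\cite[Theorem 2.6]{SY}}]
Let $V^G=0$ and $\eps=\det(\gamma|V)$. Then $S^V$ has a cell structure with one orbit of cells in each dimension, whose chain differentials alternate between $1-\eps\gamma$ and a transfer multiplied by a sum of powers of $\eps\gamma$. The same holds for cochains, with restrictions in place of transfers.
\end{theorem*}

The exact formulas are in Theorem \ref{main}. The goal of this paper is a simpler proof of them.

\subsection*{Cellular chains for representation spheres}
The proof in \cite{SY} is an induction on $|G|$. It embeds the complex for $G$ in a larger complex for the subgroup of index two, and compares that with the small complex for the subgroup. The comparison is a quasi-isomorphism, built case by case in a second induction \cite[Lemma 2.7]{SY}.

We compute the boundaries of the cells instead. If $\gamma$ rotates a plane through $2\pi/q$, then
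\[
\partial(\text{ray})=\text{origin},\qquad
\partial(\text{sector})=(1-\gamma)\,\text{ray},\qquad
\text{plane}=(1+\gamma+\dots+\gamma^{q-1})\,\text{sector}.
\]
Taking the product with the preceding summands of $V$ preserves these identities, except that $\gamma$ becomes $\eps\gamma$. The ``origin'' of each stage is then the ``plane'' of the stage before, and this gives every differential. The Mackey functor enters only at the end, through the definition of Bredon chains. Section \ref{basics} contains the complete proof.

\subsection*{Applications}
Sections \ref{gold}--\ref{neg} are not needed for the theorem. They show that the principal consequences drawn in \cite{SY} can also be reached quickly, without using any result of that paper. The gold relation is the boundary of one explicit $3$-chain. The two induction theorems are segments of one exact sequence. The positive cones of $H\Z$ and $H\A$ are computed together, again with no induction on $G$.

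\subsection*{Related work}
The cell structure is that of Hill--Hopkins--Ravenel. In \cite[Section 1.2]{HHRc} they describe the rays and sectors, order the summands by their kernels, and record the attaching map $1-\gamma$ for sums of planes. For $p=2$ and constant coefficients the complex appears in \cite[Section 3]{HHRb}, where the differentials are inferred from the homology of the underlying sphere; see Remark \ref{homology} on this method. Hill \cite{Hill} notes that the homology of these spheres is easy to compute with any coefficients.

When $G$ acts freely on the unit sphere of $V$, our calculation is the suspension of the classical one for lens spaces \cite[Example 2.43]{Hatcher}, and the idea comes from there. What we add is that this calculation, with a sign and with varying stabilizers, already proves the whole theorem of Sikora and Yan.

For constant coefficients and cyclic groups of odd order, Dugger and Hazel \cite{DH} obtain complexes of the same shape up to quasi-isomorphism, deducing them from the ring structure of the positive cone. That ring was computed for cyclic groups by Basu and Dey \cite{BD}, and Zhang \cite{Zhang} treats $H\Z$ in all degrees. The gold relation for $\Z$ is due to Hill--Hopkins--Ravenel \cite{HHRb,HHRc}.

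\subsection{Notation and conventions}
Throughout, $G=C_{p^k}=\langle\gamma\rangle$ with $p$ any prime, and $G'$ is the subgroup of index $p$. Nothing is localized. We write $\M(K)$ for $\M(G/K)$; it is a $G$-module through the Weyl action. A representation $V$ has dimension $|V|$ and kernel $G_V$. All chains and cochains are reduced. We write $H\M_V$ for the Mackey functor $\upi_VH\M$ and $H\M^K_V$ for its value at $G/K$, so that
\[
H\M^G_{d-V}=H_d^G(S^V;\M),\qquad H\M^G_{V-d}=H^d_G(S^V;\M).
\]
Statement numbers in \cite{SY} refer to the arXiv version.

\section{Basics}\label{basics}
We fix notation for representations, recall the definition of Bredon chains, and prove the theorem.

\subsection{Representations}
For $1\le j\le k$ let $\lambda_j$ be the complex plane, with $\gamma$ acting by rotation through $2\pi/p^j$. For $p=2$ let $\alpha$ be the sign representation, so that $\lambda_1=2\alpha$. As in \cite{SY}, we grade over the subgroup of $RO(G)$ generated by these and the trivial representation; other rotation angles are covered by Remark \ref{angles}. A trivial summand only shifts degrees, so let
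\[
V=V_0+V_1+\dots+V_n,\qquad V_0\in\{0,\alpha\},\qquad V_1,\dots,V_n\in\{\lambda_1,\dots,\lambda_k\},
\]
ordered so that the kernels $K_i=G_{V_i}$ satisfy $K_0\supset K_1\supset\dots\supset K_n$.

\begin{definition}
Put $\eps=1$ if $V_0=0$ (the \emph{orientable} case) and $\eps=-1$ if $V_0=\alpha$. For $0\le i\le n$ put
\[
W_i=V_0+\dots+V_i,\qquad s_i=|W_i|,\qquad q_i=[G:K_i],\qquad N_i=\sum_{0\le j<q_i}(\eps\gamma)^j.
\]
\end{definition}

Thus $\gamma$ has determinant $\eps$ on every $W_i$. If $q_i=p^m$, then $N_i$ is the element called $\zeta_m$ in \cite{SY} when $\eps=1$, and $\overline\zeta_m$ when $\eps=-1$.

\subsection{Bredon chains and cochains}\label{bredon}
Let $X$ be a based $G$-CW complex. Its Bredon chains and cochains are obtained from the integral cellular chains $C_*(X^K)$ by taking the tensor product with $\M$, respectively the homomorphisms into $\M$, over the orbit category \cite[Section I.4]{Alaska}. Explicitly, $C_*^G(X;\M)$ is the quotient of $\bigoplus_K C_*(X^K)\otimes\M(K)$ by the relations on the left below, and a cochain is a family of homomorphisms $\varphi_K\colon C_*(X^K)\to\M(K)$ satisfying the conditions on the right:
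\begin{equation}\label{rules}
\begin{aligned}
hz\otimes x&=z\otimes h^{-1}x, &\qquad \varphi_K(hz)&=h\,\varphi_K(z) &\qquad&(h\in G),\\
z\otimes x&=z\otimes\tr_K^Hx, & \varphi_K(z)&=\res^H_K\varphi_H(z) &&(K\subset H,\ z\in C_*(X^H)).
\end{aligned}
\end{equation}
The differentials are $z\otimes x\mapsto\partial z\otimes x$ and $\varphi\mapsto\varphi\circ\partial$. By the Yoneda lemma, the orbit of an oriented cell $z$ with stabilizer $K$ contributes one copy of $\M(K)$ to each complex, through $x\mapsto z\otimes x$ and $\varphi\mapsto\varphi_K(z)$.

\subsection{Cellular chains and cochains of representation spheres}
Let $g$ be either $\gamma$ or $\gamma^{-1}$. For $i\ge1$ let $\rho_i$ be the open positive real axis in $V_i$, and let $\sigma_i$ be the open sector of angle $2\pi/q_i$ between $\rho_i$ and $g\rho_i$. We take it above the axis if $g$ stands for $\gamma$, and below the axis if $g$ stands for $\gamma^{-1}$. In $W_i=V_i\times W_{i-1}$ put
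\[
b_i=\rho_i\times W_{i-1},\qquad c_i=\sigma_i\times W_{i-1}.
\]
Let $c_0$ be the origin if $V_0=0$, and an open half-line of $V_0$ if $V_0=\alpha$.

\begin{lemma}\label{cells}
The points $0$ and $\infty$ and the translates of the $b_i$ and $c_i$ are the open cells of a $G$-CW structure on $S^V$. The cells $b_i$ and $c_i$ have dimensions $s_i-1$ and $s_i$, and stabilizer $K_i$.
\end{lemma}
\begin{proof}
This is clear on $S^{V_0}$. For $i\geq 1$ the translates of $b_i$ and $c_i$ partition $W_i\setminus W_{i-1}$. The closure of each in $W_i$ is homeomorphic to a closed half-space, so its closure in $S^V$ is a disc, whose boundary consists of cells of lower dimension. The group $G/K_i$ permutes the translates freely, and $K_i$ fixes $W_i$ pointwise because the kernels decrease.
\end{proof}

This is the cell structure used in \cite{HHRc,SY}. It does not depend on $g$, which only selects representatives of the orbits of cells.

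\begin{theorem}\label{main}
Let $\M$ be any Mackey functor. The complexes $C_*^G(S^V;\M)$ and $C^*_G(S^V;\M)$ consist of $\M(G)$ in degree $0$, of $\M(G')$ in degree $1$ if $V_0=\alpha$, and of $\M(K_i)$ in degrees $s_i-1$ and $s_i$ for $1\le i\le n$. The differentials, indexed by the degree of their source, are
\begin{align*}
\partial_{s_i}&=1-\eps\gamma, & \partial_{s_i-1}&=N_{i-1}\tr_{K_i}^{K_{i-1}},\\
\partial^{s_i-1}&=1-\eps\gamma, & \partial^{s_i-2}&=N_{i-1}\res_{K_i}^{K_{i-1}}
\end{align*}
for $1\le i\le n$, together with $\partial_1=\tr^G_{G'}$ and $\partial^0=\res^G_{G'}$ if $V_0=\alpha$.
\end{theorem}

\begin{proof}
The groups are given by Lemma \ref{cells}. Orient every half-line towards the origin. With one of the two orientations of the plane $V_i$, we have in $C_*(S^{V_i})$
\begin{equation}\label{plane}
\partial\rho_i=[0],\qquad \partial\sigma_i=(1-g)\rho_i,\qquad [V_i]=\sum_{0\le j<q_i}g^j\sigma_i,
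\end{equation}
where $[W]$ denotes the fundamental cycle of $S^W$, the sum of its coherently oriented top cells. Orient $W_0$ by $c_0$, and give $W_i$, $b_i$ and $c_i$ the product orientations.

Now take the product of \eqref{plane} with $W_{i-1}$. Since $[W_{i-1}]$ is a cycle on which $g$ acts by $\eps$, every chain $z$ of $S^{V_i}$ satisfies
\[
\partial z\times[W_{i-1}]=\partial(z\times[W_{i-1}]),\qquad gz\times[W_{i-1}]=\eps g\,(z\times[W_{i-1}]).
\]
Hence
\begin{equation}\label{key}
\partial b_i=[W_{i-1}],\qquad \partial c_i=(1-\eps g)b_i,\qquad [W_i]=\sum_{0\le j<q_i}(\eps g)^jc_i.
\end{equation}
The last formula also holds for $i=0$, where it reads $[0]=c_0$ or $[\alpha]=c_0-gc_0$. Substituting it in the first gives $\partial b_i=\sum_{0\le j<q_{i-1}}(\eps g)^jc_{i-1}$ for all $i\ge1$.

It remains to apply \eqref{rules}. For chains take $g=\gamma^{-1}$. Then, for $x\in\M(K_i)$,
\[
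\partial c_i\otimes x=b_i\otimes(1-\eps\gamma)x,\qquad
\partial b_i\otimes x=c_{i-1}\otimes N_{i-1}\tr_{K_i}^{K_{i-1}}x.
\]
For cochains take $g=\gamma$. Then
\[
\varphi_{K_i}(\partial c_i)=(1-\eps\gamma)\varphi_{K_i}(b_i),\qquad
\varphi_{K_i}(\partial b_i)=N_{i-1}\res^{K_{i-1}}_{K_i}\varphi_{K_{i-1}}(c_{i-1}).
\]
If $V_0=\alpha$, then $\partial c_0=[0]$ gives $\tr^G_{G'}$ and $\res^G_{G'}$ in the same way.
\end{proof}

\begin{example}
For $G=C_4$ and $V=\alpha+\lambda_2$, the generator acts on $\mathbb{R}^3$ by a rotary reflection. The cells of positive dimension are the two halves of the axis, four half-planes bounded by the axis, and the four wedges between them. The chain complex is
\[
\M(C_4)\xleftarrow{\ \tr\ }\M(C_2)\xleftarrow{\ (1-\gamma)\tr\ }\M(e)\xleftarrow{\ 1+\gamma\ }\M(e).
\]
\end{example}

\begin{remark}\label{angles}
The proof works for planes $V_i$ with arbitrary nontrivial rotations. Choose a generator $\gamma_i$ of $G$ that rotates $V_i$ through $2\pi/q_i$, and use it in place of $\gamma$ at the $i$-th stage. Every generator has determinant $\eps$ on $W_{i-1}$. So the theorem holds with $\gamma_i$ replacing $\gamma$ in $\partial_{s_i}$, $\partial^{s_i-1}$ and $N_i$. This covers every real representation of $G$ integrally.
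\end{remark}

\begin{remark}\label{homology}
The orbit types of the cells and the homology of the sphere do not by themselves determine the integral complex. For $G=C_5$, the complexes $\ZZ\leftarrow\ZZ[G]\leftarrow\ZZ[G]$ with top differentials $1-\gamma$ and $1-\gamma^2$ both have the homology of $S^2$. An isomorphism would give units $v,v'$ of $\ZZ[G]$ with $(1-\gamma)v=(1-\gamma^2)v'$. Then $v-(1+\gamma)v'$ is a multiple of the norm element, and the augmentation gives $\pm1\equiv\pm2\pmod 5$, which is false. An argument from homology therefore needs further input, such as a $p$-local uniqueness statement. Formula \eqref{key} avoids this.
\end{remark}

\section{The gold relation}\label{gold}
From now on $g=\gamma^{-1}$, so each plane has its complex orientation. Multiplication by the Euler class $a_W$ is the map on homology induced by $S^V\subset S^{W+V}$.

\begin{definition}
For orientable $V$, Theorem \ref{main} gives $H\M^G_{|V|-V}\cong\M(G_V)^G$. For $x\in\M(G_V)^G$ we write $xu_V$ for the class of $c_n\otimes x$. For a Green functor, $u_V=1u_V$ is the \emph{orientation class} of \cite{SY}.
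\end{definition}

The case $x=1$ of the next statement is the generalized gold relation of \cite{SY}.

\begin{proposition}\label{au}
Let $V,W\in\{\lambda_1,\dots,\lambda_k\}$ with $G_V\subset G_W$. For any $\M$ and any $x\in\M(G_V)^G$,
\[
a_W\cdot xu_V=a_V\cdot\tr_{G_V}^{G_W}(x)u_W.
\]
\end{proposition}
\begin{proof}
Let $\rho,\sigma$ be the ray and sector of $V$, and $\rho',\sigma'$ those of $W$. In the product cell structure on $S^W\wedge S^V$, formula \eqref{plane} and the Leibniz rule give
\[
\partial(\sigma'\times\rho-g\rho'\times\sigma)=\sigma'\times[0]-[0]\times\sigma+(1-g)(\rho'\times\rho).
\]
The group $G_V$ acts trivially, so we may tensor this with $x$. By \eqref{rules}, the first term on the right becomes $(\sigma'\times[0])\otimes\tr_{G_V}^{G_W}x$, and the last term vanishes because $x$ is invariant.
\end{proof}

\section{Induction theorems}\label{ind}
Let $k\geq2$ and $\lambda=\lambda_k$. In this section $U$ and $V$ are virtual representations. For a $G$-module $L$, let $FP(L)$ and $FQ(L)$ be the Mackey functors of invariants $K\mapsto L^K$ and coinvariants $K\mapsto L_K$. Let $\M^\sharp$ be the $G/C_p$-Mackey functor $K/C_p\mapsto\M(K)$.

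We use the same cofiber sequence as \cite{SY}. There the Mackey structure of its terms is found by means of the quasi-isomorphism mentioned in the introduction; here it is read off directly.

\begin{theorem}\label{induction}
\leavevmode
\begin{enumerate}
\item Let $|U|=0$, and let $L=H\M^e_U$, which is $\M(e)$ with its action twisted by $\det U$. There is an exact sequence of Mackey functors
\begin{multline*}
0\to H\M_{U+\lambda}\xrightarrow{a_\lambda}H\M_U\xrightarrow{\res_e}FP(L)\to H\M_{U+\lambda-1}\\
\xrightarrow{a_\lambda}H\M_{U-1}\to FQ(L)\xrightarrow{\tr_e}H\M_{U+\lambda-2}\xrightarrow{a_\lambda}H\M_{U-2}\to0.
\end{multline*}
For $|V|\ne0,1,2$ the map $a_\lambda\colon H\M_V\to H\M_{V-\lambda}$ is an isomorphism.
\item Write $V=V^\sharp+m\lambda$, where $V^\sharp$ does not involve $\lambda$. If $m=0$ or $m|V|<0$, then $H\M_V\cong H\M_{V^\sharp}$. At the levels containing $C_p$ this Mackey functor is $H(\M^\sharp)_{V^\sharp}$, and its restriction to $C_p$ is $H(\M{\downarrow}^G_{C_p})_{V^\sharp}$.
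\end{enumerate}
\end{theorem}
\begin{proof}
(1) For a finite $G$-set $T$, the Wirthm\"uller isomorphism gives
\[
[T_+\wedge S^V,G_+\wedge H\M]^G\cong[T_+\wedge S^V,H\M]^e\cong\ZZ[T]\otimes H\M_V^e.
\]
This vanishes unless $|V|=0$, and translation on $G_+$ corresponds to the diagonal action of $G$. As functors of $T$, the invariants and coinvariants of $\ZZ[T]\otimes L$ are $FP(L)$ and $FQ(L)$. Now $S(\lambda)_+$ is the cofiber of $1-\gamma$ on $G_+$. So $\upi_V(S(\lambda)_+\wedge H\M)$ vanishes for $|V|\neq0,1$, and if $\det V=\det U$ it is $FQ(L)$ for $|V|=0$ and $FP(L)$ for $|V|=1$.

Both claims now follow from the long exact sequence of $S(\lambda)_+\to S^0\to S^\lambda$, except for the names of two maps. By exactness, the map into $FP(L)$ and the map out of $FQ(L)$ are isomorphisms at level $e$, and we use these isomorphisms as the identifications with $L$. The first map commutes with restrictions and the second with transfers, so at level $K$ they are induced by $\res^K_e$ and $\tr^K_e$.

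(2) If $m|V|<0$, then by (1) each of the $|m|$ multiplications by $a_\lambda$ between the degrees $V$ and $V^\sharp$ is an isomorphism. The sphere $S^{V^\sharp}$ is inflated from $G/C_p$, and inflation is left adjoint to $C_p$-fixed points. Finally $(H\M)^{C_p}\simeq H(\M^\sharp)$, and $H\M$ restricts to $H(\M{\downarrow}^G_{C_p})$, as their integer-graded homotopy Mackey functors show.
\end{proof}

\begin{remark}
The first four and the last four terms of the sequence are the exact sequences of Induction Theorem A of \cite{SY}, the latter after replacing $U$ by $U+2-\lambda$. The middle four terms are those of Induction Theorem B. The twisted functors $TFP$ and $TFQ$ of \cite{SY} are the case where $\det U$ is nontrivial. Part (2) applies to each term that those theorems assert to be computable over $G/C_p$ and $C_p$.
\end{remark}

\section{The positive cones of \texorpdfstring{$H\Z$ and $H\A$}{HZ and HA}}\label{pos}
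Let $V$ again be as in Section \ref{basics}. Let $\R$ be a commutative Green functor with trivial Weyl actions, torsion-free values and injective transfers. The constant functor $\Z$ and the Burnside functor $\A$ are examples. The pair $(1-\eps\gamma,N_i)$ acts on $\R$ as $(0,q_i)$ if $\eps=1$, and as $(2,0)$ if $\eps=-1$. By Theorem \ref{main}, $H_*=H_*^G(S^V;\R)$ is concentrated in even degrees, where it is
\begin{equation}\label{groups}
\begin{aligned}
\eps&=1: &\quad H_{2i}&=\R(K_i)/q_i\tr_{K_{i+1}}^{K_i}\R(K_{i+1})\quad(0\le i<n), &\quad H_{2n}&=\R(K_n);\\
\eps&=-1: & H_{2i}&=\R(K_i)/2\quad(1\le i\le n), & H_0&=\R(G)/\tr^G_{G'}\R(G').
\end{aligned}
\end{equation}
The positive cone $H\R^G_{pos}$ is the sum of these groups over all $V$. Let $\mathcal{O}=\bigoplus_W\R(G_W)u_W$ be the sum of the top groups of the orientable representations $W$, including $W=0$.

\begin{lemma}\label{products}
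The product in $\mathcal O$ is $xu_V\cdot yu_W=\bigl(\res^{G_V}_K(x)\res^{G_W}_K(y)\bigr)u_{V+W}$, where $K=G_{V+W}$.
\end{lemma}
\begin{proof}
Restriction to $G_V$ sends $c_n\otimes x$ to $\sum_{h\in G/G_V}hc_n\otimes hx=[V]\otimes x$. In particular, restriction to $K$ is injective in the degree of the product. It is also multiplicative, and it sends both sides to $[V+W]\otimes\res^{G_V}_K(x)\res^{G_W}_K(y)$.
\end{proof}

\begin{theorem}\label{poscone}
The ring $H\R^G_{pos}$ is the polynomial ring over $\mathcal O$ on the classes $a_U$, for $U$ irreducible among $\alpha,\lambda_1,\dots,\lambda_k$, modulo the relations
\[
\tr^G_{G_U}(y)\,a_U=0,\qquad a_{\lambda_l}\cdot xu_{\lambda_j}=a_{\lambda_j}\cdot\tr_{G_{\lambda_j}}^{G_{\lambda_l}}(x)u_{\lambda_l}\quad(l<j),
\]
for $y\in\R(G_U)$ and $x\in\R(G_{\lambda_j})$. Here $\alpha$ occurs only for $p=2$, and then $a_{\lambda_1}=a_\alpha^2$.
\end{theorem}
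\begin{proof}
All generators other than $a_\alpha$ lie in degrees of virtual complex representations. They are central, since a permutation of isomorphic complex summands is $G$-homotopic to the identity. The relations hold by the formula for $H_0$ in \eqref{groups} and by Proposition \ref{au}. So the presented ring $P$ maps to $H\R^G_{pos}$.

Consider a monomial of $P$, that is, some $xu_W$ times Euler classes. Let $j$ be the largest index occurring in $W$, so that $xu_W=xu_{\lambda_j}\cdot u_{W-\lambda_j}$. If the monomial contains $a_{\lambda_l}$ with $l<j$, the second relation exchanges the two indices. This lowers the sum of the indices in $W$, so the process ends. Hence every element of $P$ of degree $2i-V$ has the form
\[
\mu(x)=a_{V_0}\cdot xu_{W}\cdot a_{V_{i+1}}\cdots a_{V_n},\qquad W=V_1+\dots+V_i,\quad x\in\R(G_W),
\]
where $a_0=1$. It suffices to show that the map $\R(G_W)\to H_{2i}$ given by $\mu$ is onto, and that $\mu(x)=0$ in $P$ for $x$ in its kernel.

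If $\eps=1$ or $i=0$, this map is the projection in \eqref{groups}. For $i=0$ the claim is then the first relation. For $\eps=1$ and $i<n$, the double coset formula and Lemma \ref{products} give $q_i\tr_{K_{i+1}}^{K_i}(y)u_W=\tr^G_{K_{i+1}}(y)\cdot u_W$, and $a_{V_{i+1}}$ annihilates this in $P$. For $\eps=1$ and $i=n$ the kernel is zero.

If $\eps=-1$ and $i\ge1$, the cofiber sequence $G/G'_+\to S^0\to S^\alpha$ gives an exact sequence
\[
H^{G'}_{2i}(S^W;\R)\xrightarrow{\tr}H^G_{2i}(S^W;\R)\xrightarrow{a_\alpha}H^G_{2i}(S^{\alpha+W};\R)\to H^{G'}_{2i-1}(S^W;\R).
\]
The last group vanishes by \eqref{groups} for $G'$. The third is $H_{2i}$, because $S^{\alpha+W}$ is the $(2i+1)$-skeleton of $S^V$. Restriction to $K_i$ identifies each of the first two with $\R(K_i)$, so the transfer is multiplication by $2$ by the double coset formula. Thus our map is onto with kernel $2\R(K_i)$. Finally $2xu_W=\tr^G_{G'}(1)\cdot xu_W$, and $a_\alpha$ annihilates this in $P$.
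\end{proof}

\begin{example}
For $\R=\Z$ and $p=2$ we have $\mathcal O=\ZZ[u_{\lambda_1},\dots,u_{\lambda_k}]$, and the relations are
\[
2a_\alpha=0,\qquad 2^ja_{\lambda_j}=0,\qquad a_{\lambda_l}u_{\lambda_j}=2^{j-l}a_{\lambda_j}u_{\lambda_l}\quad(l<j).
\]
This is \cite[Theorem 5.4]{SY}; compare \cite{HHRc} for odd $p$. For $\R=\A$ we obtain the ring studied in \cite[Theorem 5.5]{SY}, presented without a choice of bases for the Burnside rings.
\end{example}

\section{The negative cone of \texorpdfstring{$H\Z$}{HZ}}\label{neg}
The groups of the negative cone are listed in \cite[Theorem 6.6]{SY} by means of named generators. We do not discuss the names. Listed by degree, the groups are as follows.

\begin{theorem}
The nonzero groups $H^d=H\Z^G_{V-d}$ are:
\begin{enumerate}
\item $H^{2n}=\ZZ$ and $H^{2i+1}=\ZZ/q_i$ for $1\le i<n$, if $V$ is orientable;
\item $H^{2i+1}=\ZZ/2$ for $1\le i\le n$, if $V$ is not orientable.
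\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main} the cochain complex is $\ZZ$ in each degree from $0$ to $|V|$. Its successive differentials are $1,0,q_1,0,\dots,q_{n-1},0$ in the first case, and $1,0,2,0,2,\dots,0,2$ in the second.
\end{proof}

\end{document}
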